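\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\uAA}{\underline{\mathfrak{A}}}
\newcommand{\uS}{\underline{\mathfrak{S}}}
\newcommand{\conv}{\underline{\mathfrak{A}}_{\mathrm{conv}}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uB}{\underline{B}}
\newcommand{\uC}{\underline{C}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ud}{\underline{\delta}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\cF}{\mathcal{F}}
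\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On uniqueness, convergence and dilation covariance\\ of scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a local quantum field theory has a convergent scaling limit if and
only if its pure limit theories are unitarily equivalent and act on separable
Hilbert spaces. In this case the cocycle by which dilations act between the
limit theories can be trivialized, and the dilation symmetry factorizes in every
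invariant limit state. If the limit theories only embed into a common separable
theory, the scaling limit is still regular and factorizing. Separability cannot
be omitted from these results. We construct a generalized free field whose
scaling limit is unique, but contains particles of every positive mass, does not
factorize, and has no continuous dilation symmetry.
\end{abstract}

\section{Introduction}

One expects the short-distance limit of a quantum field theory to be dilation
covariant, since no finite scale should survive in it. The scaling algebra of
Buchholz and Verch \cite{BV} turns this expectation into a precise question. It
attaches to a local net a family of limit theories $\A_z$, one for each way $z$
of letting the scale tend to zero. A dilation carries $\A_z$ to another member
of the family. If all members are equivalent, each dilation therefore gives an
automorphism of the limit, as observed in \cite{BV}. But this automorphism is
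fixed only up to an internal symmetry, and neither a group law nor continuity
follows.

Bostelmann, D'Antoni and Morsella \cite{BDM} approached the problem by averaging
over $z$. An invariant average gives a direct integral of the $\A_z$ on which the
dilation group acts. They call the limit \emph{unique} if all $\A_z$ embed into
one theory $\A_\su$. They show that the direct integral then \emph{factorizes}
as $L^2\otimes\cH_\su$, under two further hypotheses: the embeddings depend
measurably on $z$ (\emph{regularity}), and the integral is \emph{uniformly
separable}. The dilations act on $\cH_\su$ by a cocycle. To obtain a group
representation they assume separability together with a \emph{convergent} limit.
This means that the limit is generated by an invariant algebra of scaling
functions whose vacuum expectation values converge. Convergence was verified in
\cite{BDM} for the free scalar field and for dilation covariant theories with
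Haag--Swieca compactness, and it serves as a hypothesis in \cite{CM1,CM2}. We
know of no later work deriving it from uniqueness; see \cite{CF} for a recent
discussion of the uniqueness problem.

Here we determine exactly when the limit is convergent. Call it \emph{strictly
unique} if all $\A_z$ are unitarily equivalent. Our main result,
Theorem~\ref{thm:main}, says that
\[
 \text{convergent}\iff\text{strictly unique and separable}
 \iff\text{the cocycle is continuously trivial.}
\]
Thus a strictly unique, separable limit always carries a continuous dilation
group, and the dilations factorize. For separable limits, the only alternative to
convergence is a continuum of inequivalent limit theories. For uniqueness in the
weaker sense of \cite{BDM}, we show that regularity and uniform separability
both follow from separability of $\cH_\su$ (Theorem~\ref{thm:factor}).

One might hope to remove separability as well. This is impossible.
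Theorem~\ref{thm:example} exhibits a dilation covariant theory on a separable
Hilbert space whose limit is strictly unique, but neither regular, nor
factorizing, nor dilation covariant. Its limit contains massive particles, a
possibility raised in \cite[Sec.~8]{BDM}.

The proof of the main result has three steps. First, separability of the limit
theories is equivalent to a phase space condition that is uniform at small
scales. This builds on Buchholz's analysis of $\eps$-contents \cite{Buc}. It
makes the internal symmetry group compact, as the split property does in
\cite{DL}. Second, we trivialize the cocycle by following the theory through the
\emph{finite} scales, where the dilations act freely, and correcting by internal
symmetries as we go. In dynamical terms we lift an asymptotic pseudotrajectory
\cite{BH} to a compact group extension. Third, we construct convergent scaling
functions by a step function argument like that of \cite[Sec.~4]{CM2}.

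Sec.~\ref{sec:setting} recalls the setting, and Sec.~\ref{sec:phase} treats phase
space properties. The main result is proved in Sec.~\ref{sec:dilations}, and the
factorization of unique limits in Sec.~\ref{sec:factor}.
Sec.~\ref{sec:example} contains the counterexample, and Sec.~\ref{sec:concl}
states what remains open. An appendix collects two facts on ultrapowers.

\section{Definitions and general results}\label{sec:setting}

\subsection{The setting}

We work on $(s+1)$-dimensional Minkowski space, $s\ge2$, with proper
orthochronous Poincar\'e group $\cP$. A \emph{region} is a nonempty bounded open
convex set.\footnote{In \cite{BDM} all bounded open sets are admitted. Convexity
guarantees the inner continuity~\eqref{eq:inner}. Our proofs also apply if the
regions are the double cones. The results extend to all bounded open sets if the
limit algebras for such sets are defined by additivity.}
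We write $\cO_1\Subset\cO$ if $\overline{\cO}_1\subset\cO$, and denote by $\cQ$
the countable family of open polytopes with rational vertices.

A \emph{theory} is a local, Poincar\'e covariant net $\cO\mapsto\fB(\cO)$ of von
Neumann algebras with positive energy and a unique, cyclic vacuum vector $\Omega$
\cite[Def.~2.1]{BDM}. By the Reeh--Schlieder argument for wedges, the vectors
$C\Omega$ with $C$ localized spacelike to a given $\cO$ are total. Hence $\Omega$
is separating for $\fB(\cO)$, and a bounded net in $\fB(\cO)$ converges strongly
once it converges on $\Omega$. We refer to these facts as (RS).

An \emph{embedding} of a theory $\fB_1$ into a theory $\fB_2$ is a unitary $V$
which maps vacuum to vacuum, intertwines the representations of $\cP$, and
satisfies $V\fB_1(\cO)V^*\subset\fB_2(\cO)$ for all $\cO$. It is an
\emph{equivalence} if equality always holds. A \emph{dilation group} of $\fB$ is
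a strongly continuous unitary representation $D$ of $\R_+$ with
\begin{equation}\label{eq:dil}
 D(\mu)\Omega=\Omega,\quad D(\mu)U(x,\Lambda)D(\mu)^*=U(\mu x,\Lambda),\quad
 D(\mu)\fB(\cO)D(\mu)^*=\fB(\mu\cO).
\end{equation}

Fix a theory $(\A,\cH,U,\Omega)$ with vacuum state $\omega$. Put $\alpha=\ad U$,
$U^\lambda(x,\Lambda)=U(\lambda x,\Lambda)$ and $\alpha^\lambda=\ad U^\lambda$.
The group $\cG$ generated by $\cP$ and the dilations acts on bounded
operator-valued functions of $\lambda>0$ by
\[
 (\ua_{\mu,x,\Lambda}\uA)_\lambda=\alpha_{\lambda\mu x,\Lambda}(\uA_{\lambda\mu}).
\]
We write $\ud_\mu$ for the pure dilations. The algebra $\uAA(\cO)$ consists of
the functions with $\uA_\lambda\in\A(\lambda\cO)$ on which this action is
continuous in the supremum norm. The inductive limit $\uAA$ is the \emph{scaling
algebra}. Contracting $\cO$ slightly towards one of its points, we see that
\begin{equation}\label{eq:inner}
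 \textstyle\bigcup_{\cO_1\Subset\cO}\uAA(\cO_1)\text{ is norm dense in }\uAA(\cO).
\end{equation}

The scalar elements of $\uAA$ form the algebra $\fZ$ of bounded functions that
are uniformly continuous in $\log\lambda$. Its spectrum is a compactification of
$\R_+$. Let $\cM$ be the intersection of the closures of the intervals $(0,\eps)$
in this spectrum. Then $\cM$ is compact and connected, and its points are the
multiplicative asymptotic means of \cite{BDM}. Restriction maps $\fZ$ onto
$C(\cM)$, and
\begin{equation}\label{eq:limsup}
 \limsup_{\lambda\to0}f(\lambda)=\max_{z\in\cM}f(z)\quad\text{for real }f\in\fZ.
\end{equation}
For $\uA\in\uAA$ the function $\lambda\mapsto\omega(\uA_\lambda)$ belongs to
$\fZ$. Its value at $z\in\cM$ is denoted $\uo_z(\uA)$, and depends continuously
on $z$. With $(\pi_z,\cH_z,\Omega_z)$ the GNS representation of $\uo_z$, the
algebras $\A_z(\cO)=\pi_z(\uAA(\cO))''$ form a theory, with Poincar\'e
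representation $U_z$ \cite[Cor.~2.4]{BDM}.

The maps $\lambda\mapsto\lambda/\mu$ extend to a continuous action $z\mapsto\mu.z$
on $\cM$, and $\uo_{\mu.z}\circ\ud_\mu=\uo_z$. We therefore have unitaries
\[
 T_z(\mu):\cH_z\to\cH_{\mu.z},\qquad
 \pi_z(\uA)\Omega_z\mapsto\pi_{\mu.z}(\ud_\mu\uA)\Omega_{\mu.z}.
\]
They carry $\A_z(\cO)$ onto $\A_{\mu.z}(\mu\cO)$ and $U_z(x,\Lambda)$ to
$U_{\mu.z}(\mu x,\Lambda)$; cf.~\cite[Prop.~5.1]{BDM}.

A general \emph{limit state} is an average $\uo_0=\int d\nu(z)\,\uo_z$ over a
regular Borel probability measure $\nu$ on $\cM$. Its GNS objects are denoted
$\pi_0,\cH_0,\Omega_0,\A_0,U_0$. The space $\cH_0$ is the direct integral of the
$\cH_z$, with $\pi_0(\uA)\Omega_0$ corresponding to $z\mapsto\pi_z(\uA)\Omega_z$
\cite[Thm.~3.2]{BDM}. The state is \emph{invariant} if $\nu$ is dilation
invariant. In that case $U_0$ extends to $\cG$.

\subsection{Conditions on the limit}

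Apart from strict uniqueness, the following notions are those of
\cite[Sec.~4.1]{BDM}.

\begin{definition}
\begin{enumerate}
\item[(a)] The scaling limit is \emph{unique} if every $\A_z$ admits an embedding
$V_z$ into one theory $(\A_\su,\cH_\su,U_\su,\Omega_\su)$. It is \emph{strictly
unique} if the $V_z$ can be taken to be equivalences.
\item[(b)] For a unique limit, a limit state is \emph{regular} if the embeddings
can be chosen such that $z\mapsto V_z\pi_z(\uA)\Omega_z$ is Lusin measurable for
every $\uA\in\uAA$.
\item[(c)] The limit is \emph{factorizing} if there is a theory $\A_\su$ with the
following property. For each limit state there are unitaries
$V_z:\cH_z\to\cH_\su$ with $V_z\A_z(\cO)V_z^*\subset\A_\su(\cO)$ such that
\begin{equation}\label{eq:V}
 V\pi_0(\uA)\Omega_0=\big(z\mapsto V_z\pi_z(\uA)\Omega_z\big)
\end{equation}
defines a unitary onto the space $L^2(\nu)\otimes\cH_\su$ of square integrable
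Lusin measurable functions, with $V\Omega_0=1\otimes\Omega_\su$ and
$VU_0(g)V^*=1\otimes U_\su(g)$ for $g\in\cP$.
\item[(d)] The limit is \emph{convergent} if there is an $\ua$-invariant
C$^*$-subalgebra $\conv\subset\uAA$ such that $\omega(\uA_\lambda)$ converges as
$\lambda\to0$ for each $\uA\in\conv$, and $\pi_z(\conv\cap\uAA(\cO))$ is weakly
dense in $\A_z(\cO)$ for all $z$ and $\cO$.
\end{enumerate}
\end{definition}

Strict uniqueness is the von Neumann algebraic form of the condition in \cite{BV}
of a unique limit with unique vacuum structure. The space $\cH_0$ is called
\emph{uniformly separable} if some sequence of its vector fields is total in
every fibre.

\subsection{Interpolation between scales}

A \emph{mollifier} is a continuous probability density of compact support with
respect to left Haar measure, on $\cP$ unless stated otherwise. We write $U(h)$,
$\alpha_h$, etc.\ for the corresponding averages, and fix mollifiers $h_l$ whose
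supports shrink to the identity. Averaging produces norm continuity, since
$\|\alpha_g\alpha_h(A)-\alpha_h(A)\|\le\|h(g^{-1}\,\cdot\,)-h\|_1\|A\|$.

\begin{lemma}\label{lem:interp}
Let $\cO_1\Subset\cO$, and let $q>1$ be sufficiently close to $1$. Suppose that
$\lambda_{n+1}\le q^{-3}\lambda_n$, and that $A_n\in\A(\lambda_n\cO_1)$ are
contractions with $\sup_n\|\alpha^{\lambda_n}_g(A_n)-A_n\|\to0$ as $g\to1$ in
$\cP$. Then there is a contraction $\uA\in\uAA(\cO)$ with $\uA_\lambda=A_n$ for
$\lambda\in[\lambda_n/q,\lambda_n]$.
\end{lemma}

\begin{proof}
Take $q$ such that $\cO_1\subset\mu\cO$ for $\mu\in[q^{-2},q]$. Let
$\varphi:\R_+\to[0,1]$ be continuous, equal to $1$ on $[1/q,1]$ and zero outside
$(q^{-2},q)$. Put $\uA_\lambda=\sum_n\varphi(\lambda/\lambda_n)A_n$. At most one
term is nonzero, so $\uA_\lambda$ is a contraction in $\A(\lambda\cO)$.
Continuity under dilations follows from that of $\varphi$. Continuity under $\cP$
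follows from the hypothesis, since $\lambda/\lambda_n$ is bounded in the nonzero
term.
\end{proof}

\section{Phase space properties}\label{sec:phase}

\subsection{Separability and compactness}

Let $\mathcal B_\lambda(\cO,h)$ be the set of operators $\alpha^\lambda_h(A)$
with $A\in\A(\lambda\cO)$, $\|A\|\le1$. The next condition is a variant of the
bounds on $\eps$-contents in \cite{Buc}, where their relation to Haag--Swieca
compactness of the limit is discussed.

\begin{definition}
The theory is \emph{asymptotically compact} if for all $\cO$, $h$ and $\eps>0$
there is $N$ such that, for all sufficiently small $\lambda$, the set
$\mathcal B_\lambda(\cO,h)\Omega$ contains at most $N$ vectors at mutual distance
greater than $\eps$.
\end{definition}

\begin{proposition}\label{pro:compact}
All $\cH_z$ are separable if and only if $\A$ is asymptotically compact. In this
case there is a separable, unital, $\ua$-invariant C$^*$-subalgebra
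$\uS\subset\uAA$ with the following properties, where
$\uS(\cO)=\uS\cap\uAA(\cO)$.
\begin{enumerate}
\item[(i)] Let $\cO_1,\cO\in\cQ$ with $(\supp h_l)\overline{\cO}_1\subset\cO$, and
let $\eps>0$. There is a finite set $F$ of contractions in $\uS(\cO)$ such that,
for every $z\in\cM$ and every contraction $A\in\A_z(\cO_1)$,
\[
 \min_{\uB\in F}\|U_z(h_l)A\Omega_z-\pi_z(\uB)\Omega_z\|\le\eps.
\]
\item[(ii)] $\pi_z(\uS(\cO))''=\A_z(\cO)$ for all $z$ and all regions $\cO$.
\item[(iii)] For $\uA\in\uAA$ and $\eps>0$ there are finitely many $f_j\in\fZ$ and
$\uB_j\in\uS$ such that
$\|\pi_z(\uA)\Omega_z-\sum_jf_j(z)\pi_z(\uB_j)\Omega_z\|<\eps$ for all $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that asymptotic compactness fails for $\cO,h,\eps$. Then there are
$\lambda_n\to0$, decreasing as fast as we like, and
$A_{n,1},\dots,A_{n,n}\in\mathcal B_{\lambda_n}(\cO,h)$ whose vectors
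$A_{n,j}\Omega$ have mutual distance greater than $\eps$. For $0<t\le1$,
Lemma~\ref{lem:interp} gives $\uA^t\in\uAA$ with value $A_{n,\lceil tn\rceil}$ at
$\lambda_n$. At a cluster point $z$ of $(\lambda_n)$, the vectors
$\pi_z(\uA^t)\Omega_z$ have mutual distance at least $\eps$. So $\cH_z$ is not
separable.

Now let $\A$ be asymptotically compact, and let $\cO_1,\cO,h=h_l,\eps$ be as in
(i). Choose regions $\cO_2\Supset\cO_1$ and $\cO_3\Subset\cO$ with
$(\supp h)\cO_2\subset\cO_3$. Take $q>1$ so close to $1$ that
Lemma~\ref{lem:interp} applies to $\cO_3\Subset\cO$, and that for
$\mu\in[1/q,1]$ and all $\lambda$,
\[
 \mu\cO_1\subset\cO_2,\qquad \|U^{\mu\lambda}(h)-U^\lambda(h)\|\le\eps/2.
\]
The second condition can be met because $U^{\mu\lambda}(h)=U^\lambda(h^\mu)$, with
a rescaled function $h^\mu$ that tends to $h$ in $L^1$ as $\mu\to1$.

Put $\lambda_n=q^{-n}$. For large $n$ choose
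$A_{n,1},\dots,A_{n,N}\in\mathcal B_{\lambda_n}(\cO_2,h)$ whose vectors are
$\eps/2$-dense in $\mathcal B_{\lambda_n}(\cO_2,h)\Omega$, with $N$ independent of
$n$. Apply Lemma~\ref{lem:interp} for each $j\le N$ and each residue class of $n$
modulo $3$. This gives a set $F$ of at most $3N$ contractions in $\uAA(\cO)$. For
every contraction $\uA\in\uAA(\cO_1)$ and all small $\lambda$ we have
\[
 \min_{\uB\in F}\|(\ua_h\uA-\uB)_\lambda\Omega\|\le\eps.
\]
By \eqref{eq:limsup}, the inequality in (i) holds for $A=\pi_z(\uA)$. By
Kaplansky's theorem it holds for all contractions $A\in\A_z(\cO_1)$.

Let $\uS$ be the unital $\ua$-invariant C$^*$-algebra generated by these sets
$F$, for the countably many choices of $\cO_1,\cO,l$ and rational $\eps$. It is
separable because $\cG$ is separable and acts continuously. Since
$U_z(h_l)\to1$ strongly, (ii) follows from (i), (RS) and \eqref{eq:inner}. In
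particular each $\cH_z$ is separable. Finally, an inequality
$\|\pi_z(\uA-\uB)\Omega_z\|<\eps$ that holds at one point holds in a neighborhood.
So (iii) follows from (ii) by a partition of unity on $\cM$.
\end{proof}

The separability hypothesis which accompanies convergence in \cite{BDM} turns out
to be redundant.

\begin{proposition}\label{pro:convsep}
A convergent scaling limit is strictly unique, and all $\cH_z$ are separable.
\end{proposition}

\begin{proof}
Fix $\su\in\cM$. All $\uo_z$ agree on $\conv$. Hence
$V_z\pi_z(\uC)\Omega_z=\pi_\su(\uC)\Omega_\su$, $\uC\in\conv$, defines an
equivalence from $\A_z$ to $\A_\su$, as in \cite[Thm.~4.9]{BDM}. For any
$\uA\in\uAA$, the function $z\mapsto V_z\pi_z(\uA)\Omega_z$ is norm continuous.
Indeed, given $z$ and $\eps$, there is $\uC\in\conv$ with
$\|\pi_{z'}(\uA-\uC)\Omega_{z'}\|<\eps$ at $z'=z$, and hence for $z'$ near $z$.
So this function has compact range.

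Suppose that $\cH_\su$ is not separable. Then for some $\cO\in\cQ$ and $h=h_l$,
the image of the unit ball of $\A_\su(\cO)$ under $A\mapsto U_\su(h)A\Omega_\su$
is not totally bounded. By Kaplansky's theorem there are $\eps>0$ and contractions
$\uC_k\in\conv\cap\uAA(\cO)$ such that the vectors
$\xi_k=U_\su(h)\pi_\su(\uC_k)\Omega_\su$ have mutual distance greater than $\eps$.

Let $k(n)$ take each positive integer value infinitely often. For a rapidly
decreasing sequence $\lambda_n$, Lemma~\ref{lem:interp} gives $\uA\in\uAA$ with
$\uA_{\lambda_n}=(\ua_h\uC_{k(n)})_{\lambda_n}$. At a cluster point $z$ of
$\{\lambda_n:k(n)=k\}$ we have $V_z\pi_z(\uA)\Omega_z=\xi_k$. This contradicts the
compactness of the range.
\end{proof}

\subsection{Limits of equivalences}

\begin{lemma}\label{lem:limit}
Let $\A$ be asymptotically compact. Let $W_i$, $i\in I$, be equivalences from
$\A_{z_i}$ to $\A_{z_i'}$, where $z_i\to z$ and $z_i'\to z'$ along an ultrafilter
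on $I$. Then there is an equivalence $W$ from $\A_z$ to $\A_{z'}$. If $z_i'=z'$
for all $i$, it can be chosen such that for all $\uA\in\uAA$, strongly along the
ultrafilter,
\[
 W_i\pi_{z_i}(\uA)\Omega_{z_i}\to W\pi_z(\uA)\Omega_z,\qquad
 W_i\pi_{z_i}(\uA)W_i^*\to W\pi_z(\uA)W^*.
\]
\end{lemma}

\begin{proof}
Let $\hat\pi=[\pi_{z_i}]$ be the representation of $\uAA$ on the Hilbert space
ultraproduct of the $\cH_{z_i}$. Since $\uo_{z_i}\to\uo_z$, we can identify
$\cH_z$ with the cyclic subspace of $[\Omega_{z_i}]$. Define $\hat\pi'$ and embed
$\cH_{z'}$ in the same way. The unitary $\hat W=[W_i]$ between the ultraproducts
intertwines the vacua and the Poincar\'e transformations.

Let $\cO_1\Subset\cO$ belong to $\cQ$, and let $\uA\in\uAA(\cO_1)$ be a
contraction. Apply Proposition~\ref{pro:compact}(i) to the contractions
$W_i\pi_{z_i}(\uA)W_i^*\in\A_{z_i'}(\cO_1)$. As $F$ is finite, one element
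$\uB\in F$ serves for a set of $i$ in the ultrafilter. Thus
\[
 \|\hat W\hat\pi(\uA)\Omega_z-\hat\pi'(\uB)\Omega_{z'}\|\le\eps+\|\ua_{h_l}\uA-\uA\|.
\]
So there are contractions $\uB_k\in\uS(\cO)$ such that $\hat\pi'(\uB_k)$ converges
to $X=\hat W\hat\pi(\uA)\hat W^*$ on the vector $\Omega_{z'}$. All these operators
commute with $\hat\pi'(\uC)$ when $\uC$ is localized spacelike to $\cO$. By (RS),
the convergence holds on all of $\cH_{z'}$. Therefore $X$ leaves $\cH_{z'}$
invariant and restricts to an element of $\A_{z'}(\cO)$.

In particular $\hat W\cH_z\subset\cH_{z'}$. By symmetry and \eqref{eq:inner},
$\hat W$ restricts to an equivalence $W$. If $z_i'=z'$, then $\cH_{z'}$ is
embedded as the constant families. This gives the first convergence statement,
and the second follows by applying the first to products.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
If all $\cH_z$ are separable, the number of equivalence classes of limit theories
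$\A_z$ is either $1$ or $2^{\aleph_0}$.
\end{corollary}

\begin{proof}
By the lemma, equivalence is a closed relation on $\cM$. The quotient is therefore
a connected compact Hausdorff space. If it has two points, then by Urysohn's
lemma it maps onto $[0,1]$. On the other hand, by
Proposition~\ref{pro:compact}(ii) the class of $\A_z$ is determined by the
restriction of $\uo_z$ to the separable algebra $\uS$.
\end{proof}

\section{Dilation covariance in the limit}\label{sec:dilations}

We can now state the main result.

\begin{theorem}\label{thm:main}
For any theory $\A$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The scaling limit is convergent.
\item[(ii)] The scaling limit is strictly unique, and $\cH_\su$ is separable.
\item[(iii)] All $\cH_z$ are separable, and the $\A_z$ fall into fewer than
$2^{\aleph_0}$ equivalence classes.
\item[(iv)] There are a theory $\A_\su$ with a dilation group $D$, and
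equivalences $V_z$ from $\A_z$ to $\A_\su$, such that
$z\mapsto V_z\pi_z(\uA)\Omega_z$ is norm continuous for each $\uA\in\uAA$, and
\begin{equation}\label{eq:trivial}
 V_{\mu.z}T_z(\mu)V_z^*=D(\mu)\quad\text{for all }z\in\cM,\ \mu>0.
\end{equation}
\end{enumerate}
\end{theorem}

The left side of \eqref{eq:trivial} is the cocycle of \cite[Prop.~5.2]{BDM}. The
implication (i)$\Rightarrow$(ii) is Proposition~\ref{pro:convsep}, and
(ii)$\Leftrightarrow$(iii) is Corollary~\ref{cor:dichotomy}. We prove the other
two implications in turn.

\subsection{Strictly unique limit $\Rightarrow$ trivial cocycle}

Assume (ii). We take for $\A_\su$ the limit theory at a fixed point $\su\in\cM$.
Let $G$ be the group of equivalences of $\A_\su$ with itself, in the strong
topology.

\begin{lemma}\label{lem:group}
The group $G$ is compact, and $\A_\su$ has a dilation group.
\end{lemma}

\begin{proof}
Let $\tilde G$ be the topological group of pairs $(D,\mu)$, where $D$ is a unitary
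on $\cH_\su$ satisfying the relations \eqref{eq:dil} for this $\mu$. These
unitaries are exactly the products $WT_\su(\mu)$, with $W$ an equivalence from
$\A_{\mu.\su}$ to $\A_\su$. So the projection $\tilde G\to\R_+$ is onto, with
kernel $G$.

The projection is also proper. Let $D_i=W_iT_\su(\mu_i)$ with $\mu_i\to\mu$ along
an ultrafilter. Then
\[
 D_i\pi_\su(\uA)\Omega_\su=W_i\pi_{\mu_i.\su}(\ud_{\mu_i}\uA)\Omega_{\mu_i.\su},
\]
and $\ud_{\mu_i}\uA\to\ud_\mu\uA$ in norm. By Lemma~\ref{lem:limit}, $D_i$
converges strongly to some $WT_\su(\mu)$. Hence $G$ is compact and $\tilde G$ is
locally compact.

It remains to split the projection. An inverse limit of nonempty compact spaces is
nonempty, so there are $d_n\in\tilde G$ over $\exp(1/n!)$ with
$d_{n+1}^{n+1}=d_n$. They generate a closed abelian subgroup $L$, which by
properness maps onto $\R_+\cong\R$ with compact kernel. Dually, $\hat\R$ is an
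open subgroup of $\hat L$. Since $\hat\R$ is divisible, there is a homomorphic
retraction $\hat L\to\hat\R$, and it is continuous because $\hat\R$ is open. Its
dual is a continuous homomorphic section $\R_+\to L$.
\end{proof}

\begin{proposition}\label{pro:trivial}
Condition (iv) holds with any dilation group $D$ of $\A_\su$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the compact metrizable state space of $\uS$. Let $Y\subset\Sigma$
be the compact set of restrictions of the $\uo_z$. Let $\cR$ be the set of
representations $\ad W\circ\pi_z$ of $\uS$ on $\cH_\su$, where $z\in\cM$ and $W$
is an equivalence from $\A_z$ to $\A_\su$. In the topology of pointwise strong
convergence $\cR$ is metrizable, and it is compact by Lemma~\ref{lem:limit}. We
denote compatible metrics on $\Sigma$ and $\cR$ by $d$.

The map $p:\cR\to Y$,
$p(\psi)=\langle\Omega_\su,\psi(\cdot)\Omega_\su\rangle$, is continuous and onto.
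Its fibres are the orbits of $G$. For if $p(\psi)=p(\psi')$, then
$\psi(\uB)\Omega_\su\mapsto\psi'(\uB)\Omega_\su$ defines a unitary, which lies in
$G$ by Proposition~\ref{pro:compact}(ii). It follows that for $\psi_n\in\cR$ and
$y_n\in Y$,
\begin{equation}\label{eq:open}
 d(p(\psi_n),y_n)\to0\quad\Longrightarrow\quad d(\psi_n,p^{-1}(y_n))\to0.
\end{equation}
Indeed, choose $\psi_n'\in p^{-1}(y_n)$. Any subsequence has a further one on
which $\psi_n\to\psi$ and $\psi_n'\to\psi'$. Then $\psi=\ad g\circ\psi'$ for some
$g\in G$, and $\ad g\circ\psi_n'\in p^{-1}(y_n)$ converges to $\psi$.

Put $t=-\log\lambda$. We define jointly continuous flows on $\Sigma$ and on $\cR$
by
\[
 \Phi_ty=y\circ\ud_{e^{-t}},\qquad
 \Phi_t\psi=\ad D(e^t)\circ\psi\circ\ud_{e^{-t}}.
\]
The second one preserves $\cR$, since it replaces $(z,W)$ with
$(\mu.z,D(\mu)WT_z(\mu)^*)$, $\mu=e^t$. Clearly $p\,\Phi_t=\Phi_t\,p$.

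The states at finite scales, $y(t):\uB\mapsto\omega(\uB_{e^{-t}})$, form an orbit
in $\Sigma$, and all their cluster points for $t\to\infty$ lie in $Y$. Choose
$y_n\in Y$ with $d(y_n,y(n))\to0$. Then $d(\Phi_1y_n,y_{n+1})\to0$. Pick
$\psi_0\in p^{-1}(y_0)$, and recursively let $\psi_{n+1}$ be a point of
$p^{-1}(y_{n+1})$ nearest to $\Phi_1\psi_n$. By \eqref{eq:open},
$d(\psi_{n+1},\Phi_1\psi_n)\to0$. Set $\psi(t)=\Phi_{t-n}\psi_n$ for $n\le t<n+1$.
By uniform continuity of the flows on compact time intervals, we have for each
fixed $r$, as $t\to\infty$,
\begin{equation}\label{eq:pseudo}
 d\big(p(\psi(t)),y(t)\big)\to0,\qquad d\big(\psi(t+r),\Phi_r\psi(t)\big)\to0.
\end{equation}

For $f\in C(\cR)$, the function $f(\psi(t))$ is uniformly equicontinuous on the
intervals $[n,n+1)$, and its jumps tend to zero. It therefore differs from an
element of $\fZ$ by a function that vanishes as $t\to\infty$, and so it has a
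well-defined value at each $z\in\cM$. This value is a character of $C(\cR)$,
that is, a point $\psi_z\in\cR$. The map $z\mapsto\psi_z$ is continuous. The
action of $\mu$ on $\cM$ is induced by $t\mapsto t+\log\mu$, so \eqref{eq:pseudo}
gives
\[
 p(\psi_z)=\uo_z|_{\uS},\qquad \psi_{\mu.z}=\Phi_{\log\mu}\psi_z.
\]

Define $V_z\pi_z(\uB)\Omega_z=\psi_z(\uB)\Omega_\su$ for $\uB\in\uS$. By the first
relation and Proposition~\ref{pro:compact}(ii), $V_z$ is an equivalence. The
second relation gives
\[
 V_{\mu.z}T_z(\mu)\pi_z(\uB)\Omega_z=\psi_{\mu.z}(\ud_\mu\uB)\Omega_\su
 =D(\mu)V_z\pi_z(\uB)\Omega_z,
\]
which is \eqref{eq:trivial}. The function $z\mapsto V_z\pi_z(\uA)\Omega_z$ is
continuous for $\uA\in\uS$, and hence for all $\uA\in\uAA$ by
Proposition~\ref{pro:compact}(iii).
\end{proof}

\subsection{Trivial cocycle $\Rightarrow$ convergent limit}

Assume (iv), and extend $U_\su$ to $\cG$ by
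$U_\su(\mu,x,\Lambda)=D(\mu)U_\su(x,\Lambda)$. Write $\psi_z=\ad V_z\circ\pi_z$,
now on all of $\uAA$. By \eqref{eq:trivial},
\begin{equation}\label{eq:cov}
 \psi_z\circ\ua_g=\ad U_\su(g)\circ\psi_{\mu^{-1}.z}
 \quad\text{for }g=(\mu,x,\Lambda)\in\cG.
\end{equation}
Let $\conv$ be the C$^*$-algebra of those $\uA\in\uAA$ for which $\psi_z(\uA)$
does not depend on $z$. It is $\ua$-invariant by \eqref{eq:cov}. The vacuum
expectation values of its elements converge by \eqref{eq:limsup}. The following
proposition therefore completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{pro:lift}
For every region $\cO$, the algebra $\psi_z(\conv\cap\uAA(\cO))$ is weakly dense
in $\A_\su(\cO)$.
\end{proposition}

\begin{proof}
Let $\cO_1\Subset\cO$, let $A\in\A_\su(\cO_1)$ be a contraction, and let
$k\in\mathbb N$. For each $z$, Kaplansky's theorem gives a contraction
$\uA\in\uAA(\cO_1)$ with $\|(\psi_z(\uA)-A)\Omega_\su\|<2^{-k}$. By continuity the
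inequality persists near $z$. Using a partition of unity in $\fZ$, we obtain a
contraction $\uA^k\in\uAA(\cO_1)$ with
\[
 \|(\psi_z(\uA^k)-A)\Omega_\su\|<2^{-k}\quad\text{for all }z\in\cM.
\]
By \eqref{eq:limsup} there are $\lambda_l\searrow0$ such that
$\|(\uA^l-\uA^k)_\lambda\Omega\|\le2^{1-k}$ whenever $k\le l$ and
$\lambda\le\lambda_l$. Put $B_\lambda=\uA^l_\lambda$ for
$\lambda_{l+1}<\lambda\le\lambda_l$, and $B_\lambda=0$ for $\lambda>\lambda_1$.
Then $\|(B-\uA^k)_\lambda\Omega\|\le2^{1-k}$ for $\lambda\le\lambda_k$.

Let $h$ be a mollifier on the full group $\cG$ with $(\supp h)\cO_1\subset\cO$.
Define $\uC=\ua_hB$ as a weak integral at each $\lambda$. Then $\uC\in\uAA(\cO)$.
Since the dilation parameter is bounded on $\supp h$,
\[
 \limsup_{\lambda\to0}\|(\uC-\ua_h\uA^k)_\lambda\Omega\|\le2^{1-k}.
\]
Also, \eqref{eq:cov} gives
$\|\psi_z(\ua_h\uA^k)\Omega_\su-U_\su(h)A\Omega_\su\|\le2^{-k}$ for all $z$.
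Letting $k\to\infty$, we find $\psi_z(\uC)\Omega_\su=U_\su(h)A\Omega_\su$. As
$\Omega_\su$ is separating,
\[
 \psi_z(\uC)=\int dg\,h(g)\,U_\su(g)AU_\su(g)^*\quad\text{for all }z.
\]
Thus $\uC\in\conv$. The right side tends to $A$ as $\supp h$ shrinks to the
identity, and \eqref{eq:inner} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:factor}
Suppose that the scaling limit is strictly unique and $\cH_\su$ is separable.
With the $V_z$ of Theorem~\ref{thm:main}(iv), Eq.~\eqref{eq:V} defines for every
limit state a unitary $V$ onto $L^2(\nu)\otimes\cH_\su$, and
\[
 V\A_0(\cO)V^*=L^\infty(\nu)\,\bar\otimes\,\A_\su(\cO),\qquad
 VU_0(g)V^*=1\otimes U_\su(g)\quad(g\in\cP).
\]
If the state is invariant, then $VU_0(\mu)V^*=U_\fZ(\mu)\otimes D(\mu)$, where
$(U_\fZ(\mu)f)(z)=f(\mu^{-1}.z)$.
\end{corollary}

\begin{proof}
$V$ is isometric. For $f\in\fZ$ and $\uC\in\conv$, it maps $\pi_0(f\uC)\Omega_0$
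to $f\otimes\psi_z(\uC)\Omega_\su$. These vectors are total, so $V$ is unitary.
The formulas for $U_0$ follow on the same vectors from \eqref{eq:cov}. By
Proposition~\ref{pro:lift}, $V\A_0(\cO)V^*$ contains $L^\infty(\nu)\otimes1$ and
$1\otimes\A_\su(\cO)$. It commutes with $L^\infty(\nu)\otimes1$ and
$1\otimes\A_\su(\cO)'$, which gives the reverse inclusion.
\end{proof}

\section{Unique and factorizing scaling limits}\label{sec:factor}

We return to uniqueness in the weaker sense. By \cite[Thm.~4.6]{BDM}, a unique
limit is factorizing if every limit state is regular and every $\cH_0$ is
uniformly separable. Both hypotheses are automatic in the separable case.

\begin{theorem}\label{thm:factor}
Suppose that the scaling limit is unique and $\cH_\su$ is separable. Then every
limit state is regular, with one choice of the $V_z$ serving for all states, and
every $\cH_0$ is uniformly separable. Hence the scaling limit is factorizing.
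\end{theorem}

\begin{proof}
All $\cH_z$ are separable, so Proposition~\ref{pro:compact} applies. By its part
(ii), a dense sequence in $\uS$ gives vector fields that are total in every
fibre. This is uniform separability.

The unital representations of $\uS$ on $\cH_\su$ form a Polish space under
pointwise strong convergence. Let $\cR'$ consist of those $\psi$ for which
$\Omega_\su$ is cyclic and
\[
 \psi\circ\ua_g=\ad U_\su(g)\circ\psi\quad(g\in\cP),\qquad
 \psi(\uS(\cO))\subset\A_\su(\cO)\quad\text{for all }\cO.
\]
Cyclicity is a $G_\delta$ condition and the others are closed, so $\cR'$ is
Polish. Define $\Sigma$, $Y$ and $p:\cR'\to\Sigma$ as in the proof of
Proposition~\ref{pro:trivial}. Uniqueness implies $Y\subset p(\cR')$. By the
Jankov--von Neumann theorem, a continuous map between Polish spaces has a
universally measurable right inverse on its range
\cite[Thms.~18.1, 21.10]{Kec}. Let $\sigma$ be such an inverse of $p$, and put
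\[
 V_z\pi_z(\uB)\Omega_z=\sigma(\uo_z|_{\uS})(\uB)\,\Omega_\su,\qquad\uB\in\uS.
\]
Each $V_z$ is an embedding, by Proposition~\ref{pro:compact}(ii). Since
$z\mapsto\uo_z|_{\uS}$ is continuous, the right side is $\nu$-measurable for every
$\nu$. By Proposition~\ref{pro:compact}(iii), so is
$z\mapsto V_z\pi_z(\uA)\Omega_z$ for each $\uA\in\uAA$. As $\cH_\su$ is
separable, these functions are Lusin measurable.
\end{proof}

\section{A unique limit without dilation symmetry}\label{sec:example}

\subsection{The model}

Let $\hh=L^2(\R_+\times\R^s,dm\,d\pv)$ carry the direct integral $v$ of the scalar
representations $v_m$ of $\cP$ of mass $m$. Put $\omega_m=(m^2+\pv^2)^{1/2}$, and
for a real test function $f$ on spacetime let
$f_m(\pv)=\omega_m^{-1/2}\tilde f(\omega_m,\pv)$. Let $\tau(\cO)$ be the supremum
of the proper times between timelike separated points of $\cO$. We define $K(\cO)$
as the closed real span of the functions $c(m)f_m(\pv)$, where $\supp f\subset\cO$
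and $c$ is real and continuous, with compact support in $(1/\tau(\cO),\infty)$. The
real orthogonal projection onto $K(\cO)$ is denoted $E(\cO)$.

On the Fock space $\cF=\Gamma(\hh)$, let $\phi(\xi)=a^*(\xi)+a(\xi)$ and
\[
 \A(\cO)=\{e^{i\phi(\xi)}:\xi\in K(\cO)\}''.
\]
This is a theory on a separable Hilbert space. It has a dilation group $D$, the
second quantization of $\xi\mapsto\mu^{(s+1)/2}\xi(\mu m,\mu\pv)$. The lower
bound on the masses in each region will let us control the particle number by the
energy.

\begin{theorem}\label{thm:example}
The scaling limit of this theory is strictly unique. Every $m>0$ is an eigenvalue
of the mass operator of $\A_\su$, and $\A_\su$ has no dilation group. No invariant
limit state is regular, and the limit is neither factorizing nor convergent.
\end{theorem}

The main task is to prove uniqueness. We do so by showing that every $\A_z$ is
again a second quantized net, over a larger one-particle space.

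Each $z\in\cM$ is the limit of a sequence $\lambda_n=\mu e^{-n}$ along a free
ultrafilter $\cU$ on $\mathbb N$. To see this, write $\lambda=\mu e^{-n}$ with
$\mu\in[1/e,1]$, take an ultrafilter on $\R_+$ converging to $z$, and use uniform
continuity to replace $\mu$ by its limit. We associate with $\uA$ the sequence
$A_n=D(\lambda_n)^*\uA_{\lambda_n}D(\lambda_n)$, acting on the Hilbert space
ultrapower $\cF^\cU$.

Call a bounded sequence $(A_n)$ \emph{admissible in} $\cO$ if it lies in
$\A(\cO_1)$ for some $\cO_1\Subset\cO$, and $\sup_n\|\alpha_g(A_n)-A_n\|\to0$ as
$g\to1$. By Lemma~\ref{lem:interp} and \eqref{eq:inner}, $\cH_z$ is the subspace
of $\cF^\cU$ generated from $\Omega$ by all admissible sequences, and $\A_z(\cO)$
is generated on it by those admissible in $\cO$.

\subsection{Local vectors}

Let $\cT_k$ be the $k$-th tensor power of $\hh$, regarded as a \emph{real} Hilbert
space. Let $\iota:\cT_k\to\hh^{\otimes k}$ be the natural bounded real-linear map.

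\begin{lemma}\label{lem:local}
Let $(A_n)$ be an admissible sequence of selfadjoint contractions in $\A(\cO_1)$,
and let $\eps>0$. There are $k_0$ and symmetric tensors $a_{k,n}\in\cT_k$, bounded
in $n$, such that for all sufficiently large $l$,
\[
 \sup_n\Big\|A_n\Omega-\omega(A_n)\Omega
 -\sum_{k=1}^{k_0}\iota\,\big(v(h_l)E(\cO_1)\big)^{\otimes k}a_{k,n}\Big\|<\eps.
\]
\end{lemma}

\begin{proof}
Write $K=K(\cO_1)$, $E=E(\cO_1)$ and $m_0=1/\tau(\cO_1)$. By (RS),
$K\cap iK=\{0\}$. Let $S=J\Delta^{1/2}$ be the Tomita operator
$\xi_1+i\xi_2\mapsto\xi_1-i\xi_2$ of $K$, acting in the closure of $K+iK$. Let
$\chi$ be the projection in $\hh$ onto $\{m\le L,\ |\pv|\le L\}$, for some
$L>m_0$. We first show that
\begin{gather}
 \|(v(g)-1)\chi E\|\to0\quad\text{as }g\to1,\label{eq:equi}\\
 \|\chi\xi\|^2\le\eta\|\xi\|^2+c_\eta\|S\xi\|^2\qquad(\xi\in K+iK,\ \eta>0).
 \label{eq:rs}
\end{gather}
Both estimates can be proved at fixed mass, if the bounds are uniform for
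$m\in[m_0,L]$. At fixed mass,
\[
 \xi=\omega_m^{-1/2}\hat w_0+i\omega_m^{1/2}\hat w_1,\qquad
 \|S\xi\|=\|\omega_m^{-1/2}\hat w_0-i\omega_m^{1/2}\hat w_1\|,
\]
where the Cauchy data $w_0,w_1$ are complex distributions supported in a ball that
depends only on $\cO_1$. If $\|\xi\|$ and $\|S\xi\|$ are bounded, then $w_0$ and
$w_1$ are bounded in the Sobolev spaces $H^{-1/2}$ and $H^{1/2}$. Their Fourier
transforms then form a normal family of entire functions. So the vectors $\chi\xi$
lie in a compact subset of $L^2(\R^s)$. Since $v_m(g)$ is jointly strongly
continuous, \eqref{eq:equi} follows.

If \eqref{eq:rs} failed, we would find masses $m_j\to m$ and unit vectors $\xi_j$
with $\|S\xi_j\|\to0$ and $\|\chi\xi_j\|^2\ge\eta$. A limit of their data would
give entire functions, not both zero, with $\hat w_0=i\omega_m\hat w_1$ on $\R^s$.
Then $\hat w_0^2=-(m^2+\pv^2)\hat w_1^2$ on $\mathbb C^s$. This is impossible,
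because $m^2+\pv^2$ has simple zeros in the first variable when the others are
real.

Now consider $A_n\Omega$. By equicontinuity under time translations, its part of
energy greater than $L$ tends to zero as $L\to\infty$, uniformly in $n$. Its
particles have mass at least $m_0$. It therefore suffices to treat the
$k$-particle component $\Psi_n$ for fixed $k$, and we know that
$\chi^{\otimes k}\Psi_n\to\Psi_n$ uniformly as $L\to\infty$. The Tomita operator of
$\A(\cO_1)$ on its cyclic subspace is the second quantization of $S$ \cite{EO}. So
$S^{\otimes k}\Psi_n=\Psi_n$.

Let $\theta_j$ denote $\log\Delta$ on the $j$-th factor. By \eqref{eq:rs},
$\|\chi\,1(\log\Delta<-r)\|\to0$ as $r\to\infty$. Hence
$1(\theta_j<-r)\Psi_n\to0$ uniformly in $n$. Moreover,
\[
 \textstyle\|1(\sum_j\theta_j>r)\Psi_n\|\le e^{-r/2}\|S^{\otimes k}\Psi_n\|\le e^{-r/2}.
\]
Outside these $k+1$ spectral sets we have $-r\le\theta_j\le kr$ for all $j$. With
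$e_r=1(|\log\Delta|\le r)$, it follows that $e_r^{\otimes k}\Psi_n\to\Psi_n$
uniformly in $n$.

The projection $e_r$ commutes with $S$, and $S$ is bounded on its range. So the
natural map from the complexification of $e_rK\subset K$ onto this range is
bounded and invertible, and it carries complex conjugation to $S$. Therefore
$e_r^{\otimes k}\Psi_n=\iota a_n$, with $a_n\in K^{\otimes k}\subset\cT_k$
symmetric and bounded in $n$.

Given $\eps'>0$, choose $r$ and $L$ such that $\iota a_n$ and
$\chi^{\otimes k}\Psi_n$ are within $\eps'$ of $\Psi_n$. Then
$\chi^{\otimes k}\iota a_n$ is within $2\eps'$ of $\Psi_n$. By \eqref{eq:equi},
$v(h_l)^{\otimes k}$ moves this vector by less than $\eps'$ for large $l$,
uniformly in $n$. Thus
$\iota(v(h_l)E)^{\otimes k}a_n=v(h_l)^{\otimes k}\iota a_n$ is within $6\eps'$ of
$\Psi_n$.
\end{proof}

\subsection{The limit theory}

For symmetric $a\in\cT_k$, define the Wick polynomial $\phi_k(a)$ by real-linear
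extension of $\phi_k(\xi^{\otimes k})=(k!)^{-1/2}{:}\phi(\xi)^k{:}$. Then
$\phi_k(a)\Omega=\iota a$. On vectors with a bounded number of particles, a
monomial with $j$ creators and $k-j$ annihilators is bounded by a constant times
the operator norm of its kernel $\hh^{\otimes(k-j)}\to\hh^{\otimes j}$. In
particular it is bounded by a constant times $\|a\|$. So $\phi_k(a)$ extends to
all symmetric $a\in\cT_k$. For symmetric $a\in\cT_k^\cU$, it acts on the space
$\cF^\cU_{\mathrm{fin}}$ of classes of sequences with bounded particle number.

Call $[a_n]\in\cT_k^\cU$ \emph{primitive} if, for each splitting of the $k$
factors into two nonempty groups, the norm of $a_n$ as an operator from one group
to the other tends to zero along $\cU$. For $k=1$ this is no condition. The
primitive tensors form a closed subspace $P_k^\cU$. It is invariant under
permutations and under tensor products of bounded real-linear operators.

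Let $\cK^\cU\subset\cF^\cU$ be the closed span of the vectors $\iota a$, with $a$
symmetric and primitive of any degree $k\ge1$. For such $a$, all mixed monomials
vanish in the ultrapower, and
\[
 \phi_k(a)=b^*(\iota a)+b(\iota a),
\]
where $b^*(\iota a)$ is the pure creation part and $b(\iota a)$ its adjoint. By
Wick's theorem, $[b(\iota a),b^*(\iota a')]$ is a sum of monomials whose kernels
are contractions of $\overline{\iota a}$ with $\iota a'$. Unless both tensors are
fully contracted, the norm of such a kernel is bounded by a constant times an
operator norm of one tensor times the norm of the other. So these terms vanish,
and
\[
 [b(\iota a),b^*(\iota a')]=\langle\iota a,\iota a'\rangle,\qquad b(\iota a)\Omega=0.
\]
We may thus regard the Fock space $\Gamma(\cK^\cU)$ as a subspace of $\cF^\cU$.
On it, $\phi_k(a)$ is the Segal field of $\iota a$, and each $U(g)$ is the second
quantization of its restriction to $\cK^\cU$.

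Let $\cK(\cO)$ be the closed real span of the vectors $\iota a$ with
\begin{equation}\label{eq:gen}
 a=(v(h_l)E(\cO_1))^{\otimes k}a',\quad a'\in P_k^\cU\text{ symmetric},\quad
 \cO_1\in\cQ,\quad(\supp h_l)\overline{\cO}_1\subset\cO.
\end{equation}
Let $\cK_0$ be the closed complex span of all $\cK(\cO)$. Let $\fR(\cO)$ be the von
Neumann algebra on $\Gamma(\cK_0)$ generated by the Weyl operators of $\cK(\cO)$.

\begin{proposition}\label{pro:fock}
One has $\cH_z=\Gamma(\cK_0)$ and $\A_z(\cO)=\fR(\cO)$.
\end{proposition}

\begin{proof}
Let $a$ be as in \eqref{eq:gen}. It is represented by symmetric tensors
$a_n\in K(\cO_2)^{\otimes k}$, for some $\cO_2\Subset\cO$. Let $Y_n$ be the closure
of the symmetric operator $\phi_k(a_n)$. The smooth vectors of the number operator
form a core for $Y_n$ that is invariant under Weyl operators. On this core $Y_n$
commutes with the Weyl operators of the symplectic complement of $K(\cO_2)$, and
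these generate $\A(\cO_2)'$ \cite{Ara}. So $Y_n$ is affiliated with $\A(\cO_2)$.

Put $Z_n=Y_n1(|Y_n|\le j)\in\A(\cO_2)$, so that $Z_n^*=Y_n^*1(|Y_n^*|\le j)$. For
a vector $\Psi$ of finite particle number, both $Z_n\Psi$ and $Z_n^*\Psi$ are
within $j^{-1}\|\phi_k(a_n)^2\Psi\|$ of $\phi_k(a_n)\Psi$. For large $l'$, the
selfadjoint sequence $B_n=\frac12\alpha_{h_{l'}}(Z_n+Z_n^*)$ is admissible in
$\cO$. Because of the factors $v(h_l)$ in \eqref{eq:gen},
$v(g)^{\otimes k}a_n\to a_n$ uniformly in $n$ as $g\to1$. Therefore
\begin{equation}\label{eq:approx}
 [B_n]\Psi\to\phi_k(a)\Psi\quad\text{as }j,l'\to\infty,
 \qquad\Psi\in\cF^\cU_{\mathrm{fin}}.
\end{equation}
By induction, $\cH_z$ contains all vectors obtained from $\Omega$ by applying
finitely many of these fields. Their span $\mathcal D$ is dense in
$\Gamma(\cK_0)$, so $\Gamma(\cK_0)\subset\cH_z$.

Conversely, let $A=[A_n]$ be selfadjoint and admissible in $\cO$. Apply
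Lemma~\ref{lem:local} with a suitable $\cO_1\in\cQ$, and then
Lemma~\ref{lem:products} to the tensors $[a_{k,n}]$. This shows that $A\Omega$ is
a limit of real linear combinations of vectors $b^*(\xi_1)\cdots b^*(\xi_r)\Omega$
with $\xi_j\in\cK(\cO)$. By polarization, these are real combinations of Hermite
polynomials in single fields of $\cK(\cO)$, applied to $\Omega$. Hence there are
selfadjoint $R_j\in\fR(\cO)$ with $R_j\Omega\to A\Omega$. In particular
$\cH_z=\Gamma(\cK_0)$.

The space $\mathcal D$ is invariant under the fields $\phi_k(a)$ and consists of
analytic vectors, so it is a core for them. Thus \eqref{eq:approx} implies strong
resolvent convergence on $\cH_z$, and $\fR(\cO)\subset\A_z(\cO)$. Finally,
$R_j\to A$ on the dense subspace $\A_z(\cO)'\Omega$. This again implies strong
resolvent convergence, so $A\in\fR(\cO)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
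\emph{Uniqueness.} Let $z,z'$ correspond to ultrafilters $\cU,\cU'$. Apply
Lemma~\ref{lem:ultra} to the following real-linear operators on $\hh$: the
identity, multiplication by $i$, the $E(\cO)$ with $\cO\in\cQ$, the $v(h_l)$, and
the $v(g)$ with $g$ in a countable dense subset of $\cP$. We obtain orthogonal
intertwiners $w_k:P_k^\cU\to P_k^{\cU'}$. If $i_j$ is multiplication by $i$ on the
$j$-th factor, then
\[
 \textstyle\iota^*\iota=\prod_{j=2}^k(1-i_1i_j),\qquad
 i\,\iota=\iota\,\frac1k\sum_{j=1}^ki_j.
\]
So $\iota a\mapsto\iota w_ka$ defines a complex-linear unitary from $\cK^\cU$ onto
$\cK^{\cU'}$. By \eqref{eq:gen} it maps each $\cK(\cO)$ onto its counterpart. By
Proposition~\ref{pro:fock}, its second quantization maps $\cH_z$ onto $\cH_{z'}$
and $\A_z(\cO)$ onto $\A_{z'}(\cO)$. It intertwines $U_z(g)$ and $U_{z'}(g)$ for a
dense set of $g$, and hence for all $g$.

\emph{Mass spectrum.} Take a real test function $f$ with $f_1\ne0$, supported in a
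region with $\tau>1$. Let $\xi_n=c_n(m)f_m$, where $c_n$ is real, continuous,
normalized in $L^2$ and supported in $[1,1+1/n]$. Then $\|\xi_n\|\to\|f_1\|$, and
$v(g)\xi_n\to\xi_n$ uniformly in $n$ as $g\to1$. Put
$B_n=\alpha_h(e^{i\phi(\xi_n)})$ for a mollifier $h$ of small support. The
one-particle component of $B_n\Omega$ has mass in $[1,1+1/n]$, and its norm is
bounded away from zero for large $n$. Lemma~\ref{lem:interp} gives $q>1$ and
$\uA\in\uAA$ with
\[
 \uA_{\mu e^{-n}}=D(e^{-n})B_nD(e^{-n})^*\quad\text{for }\mu\in[1/q,1].
\]
Let $z=\lim_\cU\mu e^{-n}$ with $\mu\in[1/q,1]$. The energy-momentum distribution
of $\pi_z(\uA)\Omega_z$ is the weak limit of those of $B_n\Omega$, rescaled by
$\mu$, because their Fourier transforms are equicontinuous and converge along
$\cU$. Hence $\pi_z(\uA)\Omega_z$ has a nonzero component in the eigenspace of
mass $\mu$.

Using strict uniqueness and the maps $T_z$, we see that every $m>0$ is an
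eigenvalue of the mass operator of $\A_\su$. A unitary satisfying \eqref{eq:dil}
with $\mu\neq1$ maps such an eigenvector to an orthogonal one. So no dilation group
exists, and by Theorem~\ref{thm:main} the limit is not convergent.

\emph{Regularity and factorization.} Let $\nu$ be invariant. Modulo $1$, the number
$\log\mu$ attached to $z$ is a continuous equivariant function $\cM\to\R/\mathbb Z$.
It is therefore uniformly distributed under $\nu$. Suppose that the state is
regular, or that the limit is factorizing, with respect to any theory $\A_\su$. Then
$\zeta(z)=V_z\pi_z(\uA)\Omega_z$ is Lusin measurable. So, outside a null set, it
takes values in a separable subspace.

For almost every $z$, the vectors $\zeta(z)$ and $\pi_z(\uA)\Omega_z$ have the same
energy-momentum distribution. In the factorizing case this follows by comparing
the expectation values of countably many translations and using continuity. Thus
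the separable subspace fails to be orthogonal to uncountably many eigenspaces of
the mass operator. This is impossible.
\end{proof}

\section{Conclusions}\label{sec:concl}

Convergence of the scaling limit is a property of the limit theories alone: it
holds exactly when they are all equivalent and separable. In that case dilation
covariance requires no further input. The ambiguity by internal symmetries
survives only in the choice of the dilation group $D$. By
Proposition~\ref{pro:trivial}, every such choice is realized by a suitable algebra
of convergent scaling functions. Without separability, even a strictly unique
limit may contain massive particles, and then a dilation symmetry exists only on
the direct integral.

We have not settled one case. If the limit is unique and separable, but not
strictly unique, it factorizes by Theorem~\ref{thm:factor} and is not convergent by
Theorem~\ref{thm:main}. We do not know whether the cocycle can then be trivialized
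by a measurable choice of embeddings. The symmetry group of the enveloping net need
not be compact, so the argument of Sec.~\ref{sec:dilations} does not apply.

\appendix

\section{Ultrapowers of tensor powers}

Let $\cT_k$ be the $k$-th tensor power of a separable real Hilbert space $\hh$, and
define $P_k^\cU\subset\cT_k^\cU$ as in Sec.~\ref{sec:example}. The first lemma is a
Hilbert space form of a principle known for Wiener chaos: kernels with vanishing
contractions give Gaussian limits \cite{NP}, and general limits are polynomials in
Gaussians \cite{HMP}.

\begin{lemma}\label{lem:products}
Every symmetric element of $\cT_k^\cU$ is a limit of real linear combinations of
symmetrized products of symmetric primitive tensors.
\end{lemma}

\begin{proof}
Suppose that $a$ is symmetric and orthogonal to all symmetrized products of two
symmetric tensors of positive degree. Then $a$ is orthogonal to every
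$[b_n\otimes c_n]$ with factors of positive degree. Choosing unit vectors $b_n,c_n$
that nearly attain the operator norm of $a_n$, we see that $a$ is primitive. The
statement follows by induction on $k$.
\end{proof}

The second lemma reflects the model-theoretic stability of Hilbert space
representations; cf.~\cite{Arg}. We give a direct proof. It needs no continuum
hypothesis, unlike the analogous statement for ultrapowers of II$_1$ factors
\cite{FHS}.

\begin{lemma}\label{lem:ultra}
Fix countably many bounded operators on $\hh$. Let $\mathcal C$ be the real
C$^*$-algebra on $\cT_k$ generated by their $k$-fold tensor products and by the
permutations. Up to orthogonal equivalence, the representation of $\mathcal C$ on
$P_k^\cU$ does not depend on the free ultrafilter $\cU$ on $\mathbb N$.
\end{lemma}

\begin{proof}
Let $N^\cU\subset P_k^\cU$ be the invariant subspace of classes that tend weakly to
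zero along $\cU$. For $k\ge2$ it is all of $P_k^\cU$, and $P_1^\cU=\hh\oplus N^\cU$.
By the Schr\"oder--Bernstein theorem for representations, it suffices to embed
$N^\cU$ into $N^{\cU'}$ for arbitrary $\cU,\cU'$.

Let $a=[a_n]\in N^\cU$. Since $\mathcal C$ and $\cT_k$ are separable, we can choose
inductively a subsequence $(a_j')$ with the following properties. It tends weakly
to zero, its operator norms for all splittings tend to zero, and for all
$c\in\mathcal C$,
\[
 \langle a_j',ca_j'\rangle\to\langle a,ca\rangle,\qquad
 \langle a_j',ca_l'\rangle\to0\quad(j\ne l,\ j,l\to\infty).
\]
The vectors $[a'_{\lceil tn\rceil}]\in N^{\cU'}$, $t>0$, then generate
$2^{\aleph_0}$ mutually orthogonal copies of the cyclic representation generated by
$a$.

Now $N^\cU$ is a direct sum of at most $2^{\aleph_0}$ cyclic representations, each
of them separable. We embed them one after another by transfinite induction. At
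each stage, the subspace already used has a dense subset of cardinality less than
$2^{\aleph_0}$. Each vector in this subset is orthogonal to all but countably many
of the copies of the next summand. So some copy is orthogonal to the whole
subspace, and the induction continues.
\end{proof}

\end{document}
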